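# Onset of chaotic spin dynamics in elongated spinor condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of quenched elongated spin-1 condensates have revealed regular and chaotic dynamics beyond the single-mode approximation. We establish the onset of chaos analytically, for the same spin equation, trap and quench, and with no mode truncation. At weak quadratic Zeeman energy there is a critical ratio $\eta_*$ of Thomas–Fermi radius to spin healing length, with $3.2<\eta_*<3.3$. Below it, the averaged spin is a pendulum whose coupling diverges at $\eta_*$. Just above it, the condensate visits the polar and twin-Fock states in any prescribed order, selected by the initial population alone. The length of the prescribed sequence grows without bound as the Zeeman energy decreases. We also prove an all-time self-trapping criterion, which reaches the numerically observed edge of the regular regime to within 1%.

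---

A spinor condensate whose components share one spatial profile has integrable mean-field spin dynamics [1,2]. Its separatrix marks an excited-state quantum phase transition [3], which has been mapped in $^{87}$Rb [4]. In larger clouds this single-mode approximation (SMA) fails. Spatial modes then produce resonances [5], unstable magnetic interfaces [6] and irregular motion [7,8].

Reyes-Calderón, Gallemí, Klempt and Santos [9] recently obtained the dynamical phase diagram of an elongated ferromagnetic spin-1 condensate. They found a regular regime with coexisting domains, and an irregular one with exponential sensitivity and fractal-like parameter dependence. The border between the two coincides with the SMA separatrix. This evidence is numerical, and leaves open the mechanism of the chaos, the size at which it can begin, and the reason for that border.

Analytical criteria for chaos are available for driven two-mode condensates [10]. For field equations, most proofs use forcing and damping [11]. The closest conservative result known to us is that of Giuliani *et al.* [12], who constructed solutions of wave, beam and Hartree equations that follow arbitrary finite itineraries. Their initial data are prepared on selected resonant Fourier modes.

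In this Letter, we prove that the uniform quench of Ref. [9] realizes arbitrary itineraries, although its initial state has only one adjustable parameter. The chaos originates at the size $\eta_*$ where an even spin texture becomes soft. We also derive the dynamical transition line below $\eta_*$, and a self-trapping criterion that needs no small parameter.

***Model.—*** For frozen density and equal $m=\pm1$ wavefunctions, the local unit spin obeys [9]

$$
\partial_\tau\mathbf S=\mathbf S\times\left(-DK\mathbf S+FS_x\mathbf e_x+\xi_0\mathbf e_z\right),\qquad K=-F^{-1}\partial_xF\partial_x .\tag{1}
$$

Here $F=1-x^2$ on $|x|<1$, $\xi_0\ge0$ is the scaled quadratic Zeeman energy, and $D=1/(2\eta^2)$, with $\eta$ the Thomas–Fermi radius in units of the spin healing length. The quench starts from

$$
\mathbf S=\left(2\sqrt{P_{00}(1-P_{00})},\,0,\,2P_{00}-1\right),
$$

where $P_{00}$ is the initial $m=0$ fraction. The problem is symmetric under $x\to-x$, and all fields and test functions below are even.

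We write $\langle f\rangle=\frac34\int_{-1}^1Ff\,dx$, $\|f\|^2=\langle|f|^2\rangle$ and $\|f\|_1^2=\|f\|^2+\|f'\|^2$, where a prime denotes $\partial_x$. Let

$$
u=S_x,\qquad W=S_z+iS_y,\qquad J=\langle u\rangle,\qquad w=\langle W\rangle=-|w|e^{i\theta}.
$$

Thus $J$ is the total transverse magnetization, and the total $m=0$ fraction is $\bar P_0=(1-|w|\cos\theta)/2$. Define $Q_D(f,u)=\langle Df'u'-Ffu\rangle$ and $Q_D(u)=Q_D(u,u)$. The energy and its initial value are

$$
E=\tfrac12Q_D(u)+\tfrac D2\|W'\|^2+\xi_0\langle1-S_z\rangle,\qquad E_0=2(1-P_{00})\left(\xi_0-\tfrac45P_{00}\right).\tag{2}
$$

Averaging Eq. (1) against a test function $f(x)$ gives

$$
\partial_\tau\langle fu\rangle=D\langle f'\,\mathrm{Im}(W^*W')\rangle+\xi_0\langle fS_y\rangle,\tag{3}
$$

$$
i\partial_\tau\langle fW\rangle=D\langle f'(Wu'-uW')\rangle-\langle fFuW\rangle+\xi_0\langle fu\rangle.\tag{4}
$$

By a solution we mean any even field that satisfies Eqs. (3) and (4), $|\mathbf S|=1$ and $E\le E_0$. This includes smooth solutions, and we do not need uniqueness. Global solutions exist by the usual compactness argument (compare Ref. [13]). Galerkin approximations in eigenfunctions of $K$ conserve $E$ and $\|\mathbf S\|$, and Eqs. (3) and (4) survive the weak limit. Testing the limit with localized multiples of $\mathbf S$ gives $|\mathbf S|=1$.

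We use three facts about the weight $F$. First, it vanishes linearly at the edges, like the radial measure of a plane. Hence $\|\cdot\|_1$ controls every weighted $L^p$ norm with $p<\infty$, with compact embedding. Second, if $\|Kf\|<\infty$, then $f'=F^{-1}\int_x^1F\,Kf$ is bounded. Third,

$$
\|v'\|\ge\pi\|v-\langle v\rangle\|,\qquad \|vv'\|\ge\tfrac\pi2\|v\|\left(\|v\|-|\langle v\rangle|\right).\tag{5}
$$

The first inequality is the Payne–Weinberger bound for a concave weight on a unit interval [14]. The second follows by applying it to $G=v|v|$, because $\langle(G-\langle G\rangle)v\rangle\ge\|v\|^3-\|v\|^2|\langle v\rangle|$.

***Single-mode approximation.—*** For a uniform spin, the separatrix is $E_0=0$, that is, $\xi_0=4P_{00}/5$. For smaller $\xi_0$ the magnetization $J$ keeps its sign (BA′ phase), and for larger $\xi_0$ it reverses periodically (P′ phase). When $\xi_0$ and $P_{00}$ are small, the motion is that of the pendulum

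$$
\partial_\tau\theta=\Lambda J,\qquad\partial_\tau J=-\xi_0\sin\theta,\tag{6}
$$

with $\Lambda=4/5$.

***Spinor dynamics beyond SMA.—*** The energy that a texture can gain without net magnetization is measured by

$$
\xi_*(\eta)=\max\{-Q_D(v):\ \langle v\rangle=0,\ \|v\|=1\}.\tag{7}
$$

This function is continuous and strictly increasing. Its zero defines $\eta_*$ and $D_*=1/(2\eta_*^2)$. In the Appendix we show that

$$
3.2<\eta_*<3.3,\qquad D_*>0.0462,\qquad\xi_*(4.82)<0.45.\tag{8}
$$

A maximizer $\phi$ at $\eta_*$ satisfies, for every $v$,

$$
Q_{D_*}(\phi,v)=-b\langle v\rangle,\qquad b=\langle F\phi\rangle.\tag{9}
$$

The constant $b$ couples the soft texture to the global spin, and the inhomogeneous density forces $b\neq0$. To see this, note that $D_*K-F$ has exactly one negative eigenvalue, since $Q_{D_*}(1)<0$ and $Q_{D_*}\ge0$ on functions of zero mean. If $b=0$, then $\phi$ is its second eigenfunction. By Sturm's theorem, $\phi$ changes sign at a single point $x_1\in(0,1)$. Then $[F-F(x_1)]\phi$ has one sign, and its average $b$ cannot vanish.

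It follows that $\phi$ is unique up to sign, since two independent maximizers would have a combination with $b=0$. We choose $b>0$. By compactness, there is $c>0$ such that

$$
Q_{D_*}(\zeta)\ge c\|\zeta\|_1^2\qquad\text{whenever }\langle\zeta\rangle=\langle\phi\zeta\rangle=0.\tag{10}
$$

Let $K\chi=\phi$ with $\langle\chi\rangle=0$, and define

$$
k=\|\phi'\|^2,\quad M=\frac{\langle\chi\phi\rangle}{D_*},\quad\gamma=2D_*\|\phi\phi'\|^2,\quad\kappa=b\sqrt{\frac{2M}{\gamma}},\quad\Delta=\pi\kappa .
$$

Equation (5) gives $M\le1/(\pi^2D_*)$ and $\gamma\ge\pi^2D_*/2$. Moreover, $b\le\|F-\frac45\|=\sqrt{8/175}$. With Eq. (8), this yields

$$
0<\Delta\le\frac{2b}{\pi D_*}<\pi.\tag{11}
$$

***Coexistence regime.—*** *The magnetization $J$ stays positive for all times in each of the following cases:*

$$
\xi_0\ge\xi_*\ \text{ and }\ E_0<0;\qquad\qquad \xi_0<\xi_*\ \text{ and }\ E_0<-\frac{(\xi_*-\xi_0)^2}{2\xi_*}.\tag{12}
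$$

Indeed, suppose that $J=0$ at some time. Then $Q_D(u)\ge-\xi_*\|u\|^2$. If $\xi_*\le0$, this gives $E\ge0$. Otherwise put $z=1-S_z\ge0$, so that $u^2\le2z-z^2$ and

$$
E\ge\left\langle\tfrac12\xi_*z^2-(\xi_*-\xi_0)z\right\rangle .
$$

Minimizing over $z\geq0$ contradicts $E\le E_0$ in both cases.

The SMA line $\xi_0=4P_{00}/5$ therefore remains an exact barrier to reversal wherever $\xi_0\ge\xi_*$, however nonuniform the spin becomes. This gives an energetic reason for the size-independent border seen in Ref. [9]. For $P_{00}=1/2$ and every $\eta\le4.82$, Eqs. (8) and (12) cover all $\xi_0\le0.396$, compared with the observed border at $0.4$. Both coexistence examples of that work, $\xi_0=0.25$ and $0.38$, lie in this range. The criterion excludes reversals, but does not assert that the trapped motion is quasiperiodic.

***Pendulum regime.—*** *Fix $\eta<\eta_*$ and $T>0$, and let $\xi_0\to0$ with $P_{00}=O(\xi_0)$. For $\tau\le T/\sqrt{\xi_0}$, the variables $\theta$ and $J/\sqrt{\xi_0}$ follow Eq. (6) with error $O(\sqrt{\xi_0})$, where now*

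$$
\Lambda(\eta)=\max\{-Q_D(f):\ \langle f\rangle=1\}.\tag{13}
$$

To prove this, take $f=1$ in Eq. (3). Then $\partial_\tau J=\xi_0\,\mathrm{Im}\,w$, so $J=O(\sqrt{\xi_0})$. Since $\xi_*<0$, the form $Q_D$ controls $\|\cdot\|_1^2$ on functions of zero mean. The bound $E\le2\xi_0$ then gives $\|u\|_1+\|W-w\|_1=O(\sqrt{\xi_0})$.

The maximizer $f$ in Eq. (13) satisfies $Q_D(f,u)=-\Lambda J$. For $\tilde w=\langle fW\rangle=w+O(\sqrt{\xi_0})$, we obtain from Eq. (4)

$$
\partial_\tau\tilde w=i\Lambda J\tilde w+O(\xi_0),\qquad\partial_\tau J=\xi_0\,\mathrm{Im}\,\tilde w+O(\xi_0^{3/2}).
$$

Gronwall's inequality completes the proof.

In this limit the averaged motion is regular, and its BA′–P′ transition lies at

$$
\xi_0=\Lambda(\eta)P_{00},\qquad\Lambda(\eta)\ge\frac45+\frac{b^2}{k(D-D_*)}.\tag{14}
$$

The inequality follows by optimizing $f=1+t\phi$ over $t$. The dynamical transition thus lies strictly beyond the SMA line, and its slope diverges at $\eta_*$.

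***Threshold regime.—*** For $\eta$ slightly above $\eta_*$, define

$$
\varepsilon=\xi_0^{1/4},\qquad\delta=k(D_*-D),\qquad\nu=\frac{b\sqrt{M\xi_0}}{\delta},\qquad\Gamma=\sqrt{\frac\delta M}.\tag{15}
$$

We hold $\nu$ fixed as $\xi_0\to0$, so that $\delta\propto\varepsilon^2$ and $\Gamma\propto\varepsilon$. In the co-rotating frame $X+iY=-e^{-i\theta}W$, we introduce

$$
\alpha=\frac{\langle\chi u\rangle}{\langle\chi\phi\rangle},\quad p=\langle\phi Y\rangle,\qquad V=\frac{b\alpha}{\Gamma},\quad B=\frac{bp}{\delta},\quad y=\frac{bJ}{\sqrt{\delta\xi_0}} .
$$

A dot denotes the derivative with respect to $s=\Gamma\tau$.

*As long as $|y|\le4$, every solution obeys*

$$
\dot\theta=V,\qquad\dot V=B,\qquad\dot B=V-\frac{2V^3}{\kappa^2}+\nu y,\qquad\dot y=-\nu\sin\theta,\tag{16}
$$

*up to errors $O(\varepsilon)$ on the right-hand sides, with constants that depend only on $\nu$.*

We first bound all other modes by the energy. Write $u=J+a\phi+\zeta$, with $\zeta$ as in Eq. (10). The condition on $y$ means that $J=O(\varepsilon^3)$. By Eq. (9),

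$$
Q_D(u)=Q_{D_*}(\zeta)-2J\langle Fu\rangle+\tfrac45J^2-\tfrac\delta k\|u'\|^2 .
$$

Together with $E\le2\varepsilon^4$ and $|a|\le\|u\|$, this implies

$$
\|\zeta\|_1^2+\|W'\|^2\le C\left(\varepsilon^4+\varepsilon^2\|u\|^2\right).
$$

Since $|W|^2=1-u^2$, we have $|W'|\ge|uu'|$. The second inequality in Eq. (5) then forces $\|u\|=O(\varepsilon)$. Using also $|w|^2=1-\|u\|^2-\|W-w\|^2$, we find

$$
a=O(\varepsilon),\qquad \|\zeta\|_1,\ \ \|X-1\|_1,\ \ \|Y\|_1,\ \ 1-|w|,\ \ \alpha-a=O(\varepsilon^2).\tag{17}
$$

The unit length of the spin gives the identity $X=1-\frac12u^2-\frac12[Y^2+(X-1)^2]$. The bracket is $O(\varepsilon^4)$ in $L^3$, and its derivative is $O(\varepsilon^4)$ in $L^{3/2}$.

Now take $f=1$ in Eqs. (3) and (4), and $f=\chi$ in Eq. (3). With $\mathrm{Im}(W^*W')=XY'-YX'$, we get

$$
\partial_\tau\theta=b\alpha+O(\varepsilon^2),\quad\partial_\tau J=-\xi_0\sin\theta+O(\varepsilon^6),\quad M\partial_\tau\alpha=p+O(\varepsilon^4).\tag{18}
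$$

Finally, Eq. (4) with $f=\phi$ gives

$$
\begin{aligned}
\partial_\tau p&=-D\langle\phi'(Xu'-uX')\rangle+\langle\phi FuX\rangle-\langle\phi X\rangle\,\partial_\tau\theta+O(\varepsilon^5)\\
&=-Q_D(\phi,u)-\tfrac12a^3\left[D_*\|\phi\phi'\|^2+\langle F\phi^4\rangle-b\langle\phi^3\rangle\right]+O(\varepsilon^4).
\end{aligned}
$$

Equation (9) with $v=\phi^3$ shows that the last bracket equals $4D_*\|\phi\phi'\|^2=2\gamma$. With $v=u$, it gives $Q_D(\phi,u)=-bJ-\delta a+O(\varepsilon^4)$. Hence

$$
\partial_\tau p=bJ+\delta\alpha-\gamma\alpha^3+O(\varepsilon^4).\tag{19}
$$

Rescaling Eqs. (18) and (19) proves Eq. (16). Related fourth-order pendulum equations describe kinks in dispersive chains [15].

For $P_{00}<1/2$ the quench corresponds to $\theta=V=B=0$ and $y=y_0$, where $4P_{00}(1-P_{00})=\delta\xi_0y_0^2/b^2$. For $\nu=0$, Eq. (16) has the pulses $V=\pm\kappa\,\mathrm{sech}\,s$. In each pulse the texture $\phi$ grows and decays, and the global spin turns by $\pm\Delta$.

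***Chaotic regime.—*** We call a maximal time interval with $|V|>\kappa/2$ a *burst*, and assign to it the sign of $V$. Our main result is the following.

*For every sufficiently small $\nu>0$ there are $c,C>0$ with the following property. Let $\xi_0>0$ be small enough, and let $\eta>\eta_*$ be given by Eq. (15). Choose any $N\le c\ln(1/\xi_0)$ and any signs $\sigma_1,\dots,\sigma_N$. Then there is an interval of values $P_{00}\asymp\xi_0^{3/2}$, of relative width at least $c\,\xi_0^{1/4}$, on which every solution of Eq. (1) behaves as follows:*

1. *Its first $N+2$ bursts have the signs $+,-,\sigma_1,\dots,\sigma_N$, and occur before $\tau=C(N+2)\xi_0^{-1/4}$.*
2. *During the burst $\sigma_n$, the population $\bar P_0$ comes within $C\sqrt{\xi_0}$ of $1$ (polar state) if $\sigma_n=+$, and of $0$ (twin-Fock state) if $\sigma_n=-$.*

The geometry, fast pulses joined by slow drifts, is that of orbits homoclinic to resonances [16,17]. We give a direct shooting proof with an isolating block [18], which keeps track of the quench. We first treat Eq. (16) exactly, and restore the errors at the end.

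Put $U=V+\nu y$ and $e=\frac12y^2-1+\cos\theta$. Differentiation shows that every quench orbit satisfies

$$
B^2-U^2+V^4/\kappa^2=-2\nu^2e,\tag{20}
$$

$$
\dot\theta=U-\nu y,\qquad\dot y=-\nu\sin\theta,\qquad\dot e=-U\sin\theta.\tag{21}
$$

With $U$ set to zero, Eq. (21) has the invariant curve $\mathcal C$: $y=2\sin(\theta/2)$, $0<\theta<2\pi$, on which $e=0$ and $\theta$ decreases. Let $\Theta/\nu$ be the drift time along $\mathcal C$ from $2\pi-\Delta/8$ to $\Delta/8$. The block is the set $\rho\equiv\max|U_\pm|\le r$, where $U_\pm=U\pm B$. We choose first $r$ and then $\nu$ small. We assume $|y|<3$, which the estimates below preserve for all orbits used.

*(a) Motion in the block.* There we have $\dot U_\pm=\pm U_\pm+f_\pm$, with

$$
|f_\pm|=|\nu^2\sin\theta\pm2V^3/\kappa^2|\le2\nu^2+\rho/4 .
$$

Orbits therefore enter transversally through $|U_-|=r$, and leave transversally through $|U_+|=r$. For a stay $[s_1,s_2]$, define

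$$
\omega(s)=r\left[\exp\left(-\tfrac{s-s_1}2\right)+\exp\left(-\tfrac{s_2-s}2\right)\right]+2\nu^2 .
$$

Integrate $U_-$ forward and $U_+$ backward, using $\omega(t)\le\exp(|t-s|/2)\,\omega(s)$. This gives $\sup(\rho/\omega)\le1+\frac12\sup(\rho/\omega)$, so $\rho\le2\omega$.

For stays no longer than $\Theta/\nu$, it follows that $\int|U|\,ds=O(r)$. Hence $e$ changes by $O(r)$, and $(\theta,y)$ follows the $U=0$ drift to within $O(r)$.

A *short* stay, of less than $8\ln(1/\nu)$, moves $(\theta,y)$ by only $O(r)$. In any longer stay, $\rho=O(\nu^2)$ at the midpoint, so Eq. (20) gives $e=O(\nu^2)$ there. Such an orbit has $e=O(r)$ throughout. If it enters with $y$ positive and of order one, it remains within $O(r)$ of $\mathcal C$.

*(b) Exit rule.* Suppose that an orbit enters through $U_-=\sigma r$, with $|e|$ larger than a fixed positive constant. By (a), its stay is short and $e$ keeps its sign. If $e>0$, Eq. (20) forbids $U=0$. If $e<0$, it forbids $B=0$, because $V^4\le8U^4+O(\nu^4)$. On entry, $U$ has sign $\sigma$ and $B$ has sign $-\sigma$. On exit, both have the sign of $U_+$. The orbit therefore leaves through $U_+=\sigma\,\mathrm{sgn}(e)\,r$.

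*(c) Bursts.* By Eq. (20), an orbit that leaves through $U_+=\sigma r$ tends, as $\nu\to0$, to a time translate of the pulse $\sigma\kappa\,\mathrm{sech}\,s$. It makes exactly one burst, of sign $\sigma$, and returns through $U_-=\sigma r$ after a bounded time. Up to errors $O(r)$, the effect is

$$
\theta\to\theta+\sigma\Delta,\qquad y\to y,\qquad e\to e+\cos(\theta+\sigma\Delta)-\cos\theta.\tag{22}
$$

*(d) Selection of the signs.* Define the take-off windows

$$
I_-=\left[\tfrac14\Delta,\tfrac34\Delta\right],\qquad I_+=\left[\pi-\tfrac34\Delta,\ \pi-\tfrac14\Delta\right].
$$

By Eq. (11), both lie in $(0,\pi)$. A burst of sign $\sigma$ from $I_\sigma$ lands in $(\pi,2\pi)$ modulo $2\pi$, upstream of both windows. At the two ends of $I_\sigma$, the jump of $e$ in Eq. (22) takes the opposite values $\pm2\sin(\Delta/4)\sin(\Delta/2)$.

Consider a closed interval of $y_0$ whose orbits share their burst signs so far, and have just landed upstream of $I_\sigma$. Assume that its two end orbits make short stays and leave through opposite faces. Move $y_0$ from the end that leaves through $U_+=\sigma r$ towards the other end. By transversality, the stay time and exit angle vary continuously, and the exit face cannot change while the stay is shorter than $\Theta/\nu$.

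Since the face does change, the stay must reach $\Theta/\nu$ first. By (a), the exit angle has by then fallen below $\Delta/4$. Some closed subinterval therefore has exit angles that fill $I_\sigma$, with ends mapped to ends.

All orbits of this subinterval have made long stays, so they have $e=O(r)$, and their next burst has sign $\sigma$. After it, the two end orbits carry opposite values of $e$. By (b), they make short stays and leave through opposite faces. Our assumptions thus hold again, now for either choice of the next sign.

To start the induction, take $y_0\in[\frac34y_*,\frac54y_*]$ with $y_*=2\sin(\Delta/2)$. These orbits begin in the block with $e=y_0^2/2$ and $U=\nu y_0>0$. As in (b), they leave after a short stay, and their first burst is positive. They land at $\theta=\Delta+O(r)$, upstream of $I_-$. There $e=\frac12(y_0^2-y_*^2)+O(r)$, which has opposite signs at the two ends. We can thus select a negative second burst, and arbitrary signs from then on.

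The resulting closed intervals are nested, so Eq. (16) realizes every infinite sequence $+,-,\sigma_1,\sigma_2,\dots$. Consecutive bursts are separated by at most $\Theta/\nu+O(\ln(1/r))$.

*(e) Return to Eq. (1).* The selected orbits have $|y|<3$ and bounded $V,B$. Consider a solution of Eq. (1) whose $y_0$ is within $\varepsilon$ of a selected value. By Gronwall's inequality, it stays within $C\varepsilon\exp(Cs)$ of that orbit. For $s\le C(N+2)$ and $N\le c\ln(1/\xi_0)$, with $c$ small, this distance is below $\sqrt\varepsilon$. In particular, $|y|\le4$ persists. The crossings of $|V|=\kappa/2$ occur with $|B|\simeq\sqrt3\,\kappa/4\neq0$, so the bursts and their signs are unchanged. This proves the first assertion.

During a burst from $I_\sigma$, the angle $\theta$ sweeps an interval of half-length $\Delta/3+O(r)$. Its center lies within $\Delta/4+O(r)$ of $\pi$ for $\sigma=+$, and of $0$ for $\sigma=-$. The angle therefore passes through that value. Since $\bar P_0=\sin^2(\theta/2)+O(\varepsilon^2)$, the second assertion follows. ∎

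The result yields both signatures of chaos reported in Ref. [9]. The $P_{00}$ axis contains a binary hierarchy of intervals, $N$ levels deep, with a different history in each of the $2^N$ smallest ones. Two of these lie within a relative distance $O(2^{-N})$, and at some burst one condensate passes through the polar state while the other passes through the twin-Fock state. Initial differences are thus amplified exponentially, at a rate at least of order $\xi_0^{1/4}$. The same counting shows that the logarithmic bound on $N$ cannot be improved for intervals of the stated width.

***Conclusions.—*** At weak Zeeman energy, chaos in an elongated spin-1 condensate sets in at a definite size $\eta_*$. The inhomogeneous density couples the soft texture to the global spin, so that each burst rotates the spin by a fixed angle. The Zeeman energy exchanged in this rotation decides the sign of the next burst. The resulting visits to $\bar P_0\simeq0$ and $\bar P_0\simeq1$ are visible in global populations.

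The chaos result is asymptotic, near $(\xi_0,\eta,P_{00})=(0,\eta_*,0)$. It does not cover the irregular examples of Ref. [9] at $\xi_0\simeq0.5$, and for Eq. (1) it controls arbitrarily long but finite sequences. All our results concern the ideal symmetric quench. Odd textures already lower the energy at $\eta_*$, since $Q_{D_*}(x)=D_*-4/35<0$, so parity-breaking noise is expected to grow. A half trap with no spin current through $x=0$ realizes the even sector exactly. Extending the proof to infinite times and to finite $\xi_0$ remains open.

***Appendix: Bounds on the threshold.—*** All decimals below are rounded values obtained from integrals of polynomials.

By Eq. (7), $D_*$ is the maximum of $\langle Fv^2\rangle/\|v'\|^2$ over functions of zero mean. The moments are $\langle F^n\rangle=\prod_{j=1}^n\frac{2j+2}{2j+3}$. For $v=F^3-64/105$ they give $\langle Fv^2\rangle=0.07103$ and $\|v'\|^2=1.53447$. Hence $D_*>0.0462$ and $\eta_*<3.3$.

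For the other bounds, let $L_l$ be the Legendre polynomials, orthonormal with respect to $dx/2$. Every even function of zero mean has the form

$$
v=v_2(L_2+L_0/\sqrt5)+v_4L_4+\sum_{l\ge6}v_lL_l .
$$

Write $\frac23[Q_D(v)+\xi\|v\|^2]=\sum q_{ll'}v_lv_{l'}$. The gradient term is diagonal, with entries $Dl(l+1)$. The nonzero entries that involve $v_2$ or $v_4$ are

$$
\begin{aligned}
q_{22}&=6D+0.3429\,\xi-0.1829, & q_{26}&=-0.0644,\\
q_{24}&=0.2137-0.2556\,\xi, & q_{46}&=0.2497-0.2521\,\xi,\\
q_{44}&=20D+0.4935\,\xi-0.3724, & q_{48}&=-0.0633 .
\end{aligned}
$$

For $0\le\xi\le1$ we have $\xi F-F^2\ge\xi-1$. The entire block $l,l'\ge6$ is therefore bounded below by $t=42D+\xi-1$. When $t>0$, completing the square shows that the form is positive definite if the matrix

$$
\begin{pmatrix}q_{22}-q_{26}^2/t&q_{24}-q_{26}q_{46}/t\\ q_{24}-q_{26}q_{46}/t&q_{44}-(q_{46}^2+q_{48}^2)/t\end{pmatrix}
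$$

is positive definite. For $(\eta,\xi)=(3.2,0)$ and $(4.82,0.45)$ we have $t=1.051$ and $0.354$, and the matrix equals, respectively,

$$
\begin{pmatrix}0.106&0.229\\0.229&0.541\end{pmatrix},\qquad\begin{pmatrix}0.089&0.124\\0.124&0.216\end{pmatrix}.
$$

Both determinants exceed $0.003$, well above the rounding error. Thus $\xi_*(3.2)<0$ and $\xi_*(4.82)<0.45$, which completes the proof of Eq. (8).

---

[1] Y. Kawaguchi and M. Ueda, Phys. Rep. **520**, 253 (2012).

[2] W. Zhang, D. L. Zhou, M.-S. Chang, M. S. Chapman, and L. You, Phys. Rev. A **72**, 013602 (2005).

[3] P. Feldmann, C. Klempt, A. Smerzi, L. Santos, and M. Gessner, Phys. Rev. Lett. **126**, 230602 (2021).

[4] B. Meyer-Hoppe, F. Anders, P. Feldmann, L. Santos, and C. Klempt, Phys. Rev. Lett. **131**, 243402 (2023).

[5] W. Wills, D. Blume, and Q. Guan, arXiv:2604.16732.

[6] A. Farolfi *et al.*, Nat. Phys. **17**, 1359 (2021).

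[7] J. Kronjäger, K. Sengstock, and K. Bongs, New J. Phys. **10**, 045028 (2008).

[8] I. I. Satija, C. L. Pando, and E. Tiesinga, arXiv:1301.5851.

[9] J. Reyes-Calderón, A. Gallemí, C. Klempt, and L. Santos, *Chaotic spin dynamics of elongated spinor condensates*, arXiv:2606.02456.

[10] F. Kh. Abdullaev and R. A. Kraenkel, arXiv:cond-mat/0004117.

[11] P. Holmes and J. Marsden, Arch. Ration. Mech. Anal. **76**, 135 (1981).

[12] F. Giuliani, M. Guardia, P. Martin, and S. Pasquali, *Chaotic-like transfers of energy in Hamiltonian PDEs*, arXiv:2006.09309.

[13] P.-L. Sulem, C. Sulem, and C. Bardos, Commun. Math. Phys. **107**, 431 (1986).

[14] L. E. Payne and H. F. Weinberger, Arch. Ration. Mech. Anal. **5**, 286 (1960).

[15] A. Champneys and Yu. S. Kivshar, arXiv:patt-sol/9911006; G. Iooss and D. E. Pelinovsky, arXiv:math/0510474.

[16] G. Haller and S. Wiggins, Physica D **66**, 298 (1993).

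[17] T. J. Kaper and G. Kovačič, Trans. Am. Math. Soc. **348**, 3835 (1996).

[18] C. Conley, *Isolated Invariant Sets and the Morse Index* (American Mathematical Society, Providence, 1978).
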